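\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Point distributions and Jensen's formula]{Point distributions in
two-point homogeneous spaces and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\diam}{diam}
\def\D{\mathcal D}
\def\la{\lambda}
\def\tD{\theta^{\Delta}}

\begin{document}

\begin{abstract}
We study quadratic ball discrepancies and sums of distances for $N$ points in
a compact connected two-point homogeneous space of dimension $d$. Skriganov
proved that the least discrepancy has the exact order $N^{1-1/d}$ for every
nonzero weight on the radii that is integrable against the volume of balls.
We give a short proof of this result in full (Theorem~\ref{thm2.2}). The
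oscillatory asymptotics of Jacobi polynomials are replaced by Jensen's formula
and the inequality between the arithmetic and geometric means, and the upper
bound is obtained from a greedy partition. We also derive his extension of
Stolarsky's invariance principle (Theorem~\ref{thm2.1}) for all these spaces
at once, with no use of matrix models or octonions.
\end{abstract}

\maketitle

\section*{Contents}

\noindent{\bf I. Main results}

\noindent 1. Discrepancies and metrics

\noindent 2. Statements of the main results

\noindent{\bf II. Geometry of balls and the upper bound}

\noindent 3. Proof of Lemma 2.1 and of the upper bound

\noindent{\bf III. Spherical functions, the invariance principle and the lower bound}

\noindent 4. Preliminaries: Spherical functions

\noindent 5. Proof of Theorem 2.1

\noindent 6. A bound for Fourier--Jacobi coefficients

\noindent 7. Proof of Theorem 2.2

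\noindent 8. Additional remarks

\noindent References

\section*{I. Main results}

\section{Discrepancies and metrics}\label{sec1}

We begin by fixing the notation, which mostly follows \cite{Sk}. Throughout,
$Q=Q(d,d_0)$ is a compact connected two-point homogeneous space of dimension
$d$. Thus $Q$ is either the sphere $S^d$, in which case $d_0=d$, or one of
$\mathbb RP^n$, $\mathbb CP^n$, $\mathbb HP^n$ $(n\ge2)$, $\mathbb OP^2$, in
which case $d_0=1,2,4,8$, respectively. Two-point homogeneity means that any
two pairs of points at the same distance are related by an isometry. The
geodesic distance $\theta$ is scaled so that $Q$ has diameter $\pi$, and $\mu$
is the invariant probability measure. The ball $B_r(y)=\{x:\theta(x,y)<r\}$,
$0\le r\le\pi$, has volume
\begin{equation}\label{eq1.1}
v_r=\int_0^r w(u)\,du\simeq r^d,\qquad
w(u)=\frac{(\sin\frac u2)^{d-1}(\cos\frac u2)^{d_0-1}}{B(d/2,d_0/2)},
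\end{equation}
where $B(\cdot,\cdot)$ is the beta function; see \cite[Sec.~2]{BGGM}. Constants
implied by $\lesssim$, $\gtrsim$, $\simeq$ depend on $Q$ alone.

The class $W(d,d_0)$ of admissible weights consists of all measurable
$\eta\ge0$ on $[0,\pi]$ with
\[
\|\eta\|=\int_0^\pi\eta(r)w(r)\,dr<\infty ,
\]
and $\eta\ne0$ means that $\|\eta\|>0$. Let $\D_N$ be a collection of $N$
points of $Q$, with repetitions allowed. Its local and quadratic discrepancies
are
\begin{gather*}
\Lambda_r(y)=\#\{B_r(y)\cap\D_N\}-Nv_r,\\
\la_r[\D_N]=\int_Q\Lambda_r(y)^2\,d\mu(y),\qquad
\la[\eta,\D_N]=\int_0^\pi\la_r[\D_N]\,\eta(r)\,dr,
\end{gather*}
and $\la_N(\eta)=\inf_{\D_N}\la[\eta,\D_N]$. With a metric $\rho$ on $Q$ we
associate the quantities
\[
\rho[\D_N]=\sum_{x_1,x_2\in\D_N}\rho(x_1,x_2),\qquad
\rho_N=\sup_{\D_N}\rho[\D_N],\qquad
\langle\rho\rangle=\iint_{Q\times Q}\rho\,d\mu\,d\mu .
\]
They will be used for the \emph{chordal metric} $\tau=\sin\frac12\theta$ and
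for the \emph{symmetric difference metrics}
\begin{align}
\tD_r(x_1,x_2)&=\frac12\int_Q\bigl|\chi_r(\theta(x_1,y))-\chi_r(\theta(x_2,y))\bigr|\,d\mu(y)
\label{eq1.2}\\
&=v_r-\mu(B_r(x_1)\cap B_r(x_2)),\notag\\
\tD(\eta,x_1,x_2)&=\int_0^\pi\tD_r(x_1,x_2)\,\eta(r)\,dr.\notag
\end{align}
Here $\chi_r$ is the indicator of $[0,r)$. Only the triangle inequality, which
is clear from \eqref{eq1.2}, will be needed for $\tD_r$.

Expanding the square gives
$\la_r[\D_N]=\sum_{x_1,x_2}\mu(B_r(x_1)\cap B_r(x_2))-N^2v_r^2$, and Fubini's
theorem gives $\langle\tD_r\rangle=v_r-v_r^2$. Hence
$\la_r[\D_N]+\tD_r[\D_N]=\langle\tD_r\rangle N^2$. Integrating against $\eta$,
we recover the $L_1$-invariance principle of \cite{Sk0}:
\begin{equation}\label{eq1.3}
\la[\eta,\D_N]+\tD[\eta,\D_N]=\langle\tD(\eta)\rangle N^2,\qquad
\la_N(\eta)+\tD_N(\eta)=\langle\tD(\eta)\rangle N^2 .
\end{equation}
For $\eta\in W(d,d_0)$ all these terms are finite, by Lemma~\ref{lem2.1} below.

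\section{Statements of the main results}\label{sec2}

The two theorems of this section are due to Skriganov and carry the same
numbers as in \cite{Sk}. Our contribution lies in their proofs.

\begin{theorem}\label{thm2.1}
Put $\eta^\natural(r)=\sin r$. On every space $Q=Q(d,d_0)$,
\begin{equation}\label{eq2.1}
\tau(x_1,x_2)=\gamma(Q)\,\tD(\eta^\natural,x_1,x_2),\qquad x_1,x_2\in Q,
\end{equation}
where
$\gamma(Q)=\langle\tau\rangle/\langle\tD(\eta^\natural)\rangle
=\diam(Q,\tau)/\diam(Q,\tD(\eta^\natural))$.
\end{theorem}

In combination with \eqref{eq1.3} this yields the $L_2$-invariance principle.

\begin{corollary}\label{cor2.1}
Every $\D_N\subset Q$ satisfies
$\gamma(Q)\la[\eta^\natural,\D_N]+\tau[\D_N]=\langle\tau\rangle N^2$.
Consequently, $\gamma(Q)\la_N(\eta^\natural)+\tau_N=\langle\tau\rangle N^2$.
\end{corollary}

On spheres this identity goes back to Stolarsky \cite{St}, and short proofs
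appear in \cite{BD,BDM}. For projective spaces Skriganov gave one proof through
models by Hermitian matrices \cite{Sk,Sk2}, and another through Watson's
theorem on ${}_3F_2(1)$ \cite{Sk3}. In Section~\ref{sec5} we keep his idea of
moving two points symmetrically along a geodesic. In place of the matrix models
we use the first spherical function, whose link with $\tau$ is noted in
\cite{Sk,Sk3}.

The next lemma sharpens \cite[Lemma~2.1(ii)]{Sk} by making the constant
explicit.

\begin{lemma}\label{lem2.1}
For $0<r<\pi$ we have $\tD_r(x_1,x_2)\le w(r)\,\theta(x_1,x_2)$. Hence
$\tD(\eta,x_1,x_2)\le\|\eta\|\,\theta(x_1,x_2)$ for $\eta\in W(d,d_0)$.
\end{lemma}

We come to the principal result.

\begin{theorem}\label{thm2.2}
Let $\eta\in W(d,d_0)$, $\eta\ne0$. There are positive constants $c(\eta)$,
$C(\eta)$, depending only on $Q$ and $\eta$, such that for all $N\ge1$
\begin{gather}
c(\eta)N^{1-\frac1d}<\la_N(\eta)<C(\eta)N^{1-\frac1d},\label{eq2.2}\\
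\langle\tD(\eta)\rangle N^2-c(\eta)N^{1-\frac1d}>\tD_N(\eta)>
\langle\tD(\eta)\rangle N^2-C(\eta)N^{1-\frac1d}.\label{eq2.3}
\end{gather}
In particular, with positive constants $c$, $C$ depending only on $Q$,
\begin{equation}\label{eq2.4}
\langle\tau\rangle N^2-cN^{1-\frac1d}>\tau_N>\langle\tau\rangle N^2-CN^{1-\frac1d}.
\end{equation}
\end{theorem}

For $Q=S^d$, the right inequality in \eqref{eq2.4} is due to Alexander
\cite{Al} and the left one to Beck \cite{Be}. Bilyk and Brauchart \cite{BB}
found an elementary proof of Beck's bound that needs no spherical functions. It
rests on the power series of the chordal metric and is thus tied to the weight
$\eta^\natural$.

A general weight may be, for instance, the indicator of a nowhere dense set of
positive measure. One must then show that the Fourier--Jacobi coefficients of a
ball cannot be small at almost all the radii that $\eta$ sees. In \cite{Sk} this
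is done with the asymptotic formula for Jacobi polynomials, a uniform estimate
up to the endpoints, and the Riemann--Lebesgue lemma. Brandolini, Gariboldi,
Gigante and Monguzzi \cite{BGGM} treat certain individual radii by combining
the same asymptotic formula with a Cassels--Montgomery inequality.

Our lower bound follows the scheme of \cite{BGGM}, but it needs no information
on the oscillation of Jacobi polynomials. The point is that \emph{a
trigonometric polynomial whose top coefficient is bounded below, and whose norm
is bounded above, cannot be small on a fixed set of positive measure}. This
gives Lemma~\ref{lem6.1} for all degrees at once. For the upper bound, the
theorem on rectifiable spaces that \cite{Sk} imports from \cite{Sk0} is
replaced by a greedy construction adapted from Chevallier \cite{Ch}. Besides
\eqref{eq1.1}, we quote only the textbook facts (a)--(c) of Section~\ref{sec4}.

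\section*{II. Geometry of balls and the upper bound}

\section{Proof of Lemma 2.1 and of the upper bound}\label{sec3}

\begin{proof}[Proof of Lemma~\ref{lem2.1}]
If $\theta(x,x')=\delta<r$, then $B_{r-\delta}(x)\subset B_r(x)\cap B_r(x')$,
so $\tD_r(x,x')\le v_r-v_{r-\delta}$. Cut a shortest geodesic from $x_1$ to
$x_2$, of length $s$, into $n$ equal arcs. For large $n$ the triangle
inequality gives $\tD_r(x_1,x_2)\le n(v_r-v_{r-s/n})$, and the right side tends
to $w(r)s$.
\end{proof}

The following lemma is the analogue for $Q$ of \cite[Theorem~III.2]{Ch}.

\begin{lemma}\label{lem3.1}
Up to a null set, $Q$ is a disjoint union of Borel sets $P_1,\dots,P_N$ of
measure $1/N$ with $\sum_k\diam(P_k,\theta)\lesssim N^{1-1/d}$.
\end{lemma}

\begin{proof}
If $d=1$, take $N$ equal arcs of the circle. If $d\ge2$, remove the sets
$P_N,P_{N-1},\dots,P_1$ one after another. Suppose that a set $R$ of measure
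$k/N$ remains, and define $r$ by $v_r=1/k$. The mean of $\mu(R\cap B_r(y))$
over $y\in Q$ equals $v_r\mu(R)=1/N$. So some ball of radius $r$ meets $R$ in
measure at least $1/N$. Shrink this ball until the measure is exactly $1/N$,
and let $P_k$ be the intersection. Then $\diam(P_k,\theta)\le2r\lesssim
k^{-1/d}$, and $\sum_{k\le N}k^{-1/d}\le2N^{1-1/d}$.
\end{proof}

Now we apply the usual averaging argument, as in \cite{Al,Sk0}. Form $\D_N$ by
choosing one point in each $P_k$, independently and with distribution
$N\mu|_{P_k}$. The expectation of $\tD[\eta,\D_N]$ is
\[
N^2\sum_{j\ne k}\iint_{P_j\times P_k}\tD(\eta)\,d\mu\,d\mu
=\langle\tD(\eta)\rangle N^2-N^2\sum_k\iint_{P_k\times P_k}\tD(\eta)\,d\mu\,d\mu .
\]
By Lemma~\ref{lem2.1} the subtracted term is at most
$\|\eta\|\sum_k\diam(P_k,\theta)$. Therefore \eqref{eq1.3} and
Lemma~\ref{lem3.1} give
\begin{equation}\label{eq3.1}
\la_N(\eta)\lesssim\|\eta\|\,N^{1-\frac1d}.
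\end{equation}

\section*{III. Spherical functions, the invariance principle and the lower bound}

\section{Preliminaries: Spherical functions}\label{sec4}

The spherical functions of $Q$ are the normalized Jacobi polynomials
\[
\Phi_l(r)=P_l^{(\alpha,\beta)}(\cos r)\big/P_l^{(\alpha,\beta)}(1),\qquad
\alpha=\tfrac d2-1,\quad\beta=\tfrac{d_0}2-1,\quad l\ge0 .
\]
We need three standard facts; see \cite[Chaps.~IV, VII]{Sz} and
\cite[Chaps.~IV, V]{He}, or the summary in \cite[Sec.~2]{BGGM}.

(a) \emph{Orthogonality.} The function $\Phi_l$ is a polynomial of degree $l$
in $\cos r$, with $|\Phi_l|\le\Phi_l(0)=1$ and
$\int_0^\pi\Phi_l\Phi_k\,w\,dr=\delta_{lk}/m_l$. Here $m_l$ is the dimension of
the $l$-th eigenspace of the Laplacian: $m_0=1$ and, for $l\ge1$, in terms of
rising factorials,
\[
m_l=(2l+\alpha+\beta+1)\,
\frac{(\alpha+\beta+2)_{l-1}\,(\alpha+1)_l}{l!\,(\beta+1)_l}\simeq l^{d-1}.
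\]

(b) \emph{The Jacobi equation.} We have $(w\Phi_l')'=-\omega_l\,w\,\Phi_l$,
where $\omega_l=l(l+\alpha+\beta+1)$. Note that $l^2\le\omega_l\le d\,l^2$,
since $1\le d_0\le d$.

(c) \emph{The Funk--Hecke formula.} For bounded measurable $F$ on $[0,\pi]$,
put $c_l(F)=\int_0^\pi F\,\Phi_l\,w\,dr$. Then
\[
\int_QF(\theta(x_1,y))\,\Phi_l(\theta(y,x_2))\,d\mu(y)
=c_l(F)\,\Phi_l(\theta(x_1,x_2)).
\]

Given $\D_N$, set
\[
g_l(y)=\sum_{x\in\D_N}\Phi_l(\theta(x,y)),\qquad
\varphi_l=\sum_{x_1,x_2\in\D_N}\Phi_l(\theta(x_1,x_2)).
\]
By (a) and (c), the functions $g_l$ are orthogonal in $L_2(Q)$ and
$\int g_l^2\,d\mu=\varphi_l/m_l$. In particular, $\varphi_l\ge0$. For $l\ge1$
we have $\int g_l\,d\mu=0$, so (c) also gives
$\int\Lambda_rg_l\,d\mu=c_l(\chi_r)\varphi_l$. Bessel's inequality now reads
\begin{equation}\label{eq4.1}
\la_r[\D_N]\ge\sum_{l\ge1}m_l\,c_l(\chi_r)^2\,\varphi_l .
\end{equation}

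\section{Proof of Theorem 2.1}\label{sec5}

Put $h_x(y)=\cos\theta(x,y)$. Integrating \eqref{eq1.2} against $\sin r$, first
in $r$, we find
\begin{equation}\label{eq5.1}
\tD(\eta^\natural,x_1,x_2)=\frac12\int_Q|h_{x_1}-h_{x_2}|\,d\mu .
\end{equation}
Since $\cos r$ and $\Phi_1(r)$ are affine functions of each other, (a) and (c)
show that $\int h_xh_{x'}\,d\mu=a+b\cos\theta(x,x')$ with constants $a$, $b$.

Fix a shortest geodesic $x(u)$, $|u|\le\pi/2$, between two points at distance
$\pi$, so that $\theta(x(u),x(u'))=|u-u'|$. For real $t_j$ with $\sum t_j=0$ we
obtain
\[
\int_Q\Bigl(\sum_jt_jh_{x(u_j)}\Bigr)^2d\mu
=b\sum_{j,k}t_jt_k\cos(u_j-u_k)=b\,\Bigl|\sum_jt_je^{iu_j}\Bigr|^2 .
\]
Hence the relation $e^{iu}-e^{-iu}=\sin u\,(e^{i\pi/2}-e^{-i\pi/2})$ implies
\[
h_{x(u)}-h_{x(-u)}=\sin u\,\bigl(h_{x(\pi/2)}-h_{x(-\pi/2)}\bigr).
\]
Any pair $x_1,x_2$ is carried by an isometry to the pair $x(u),x(-u)$ with
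$u=\theta(x_1,x_2)/2$, and $\tau(x_1,x_2)=\sin u$. So \eqref{eq5.1} gives
\eqref{eq2.1} with
$\gamma(Q)^{-1}=\frac12\int|h_{x(\pi/2)}-h_{x(-\pi/2)}|\,d\mu>0$. The two
stated expressions for $\gamma(Q)$ follow on taking the mean and the supremum
in \eqref{eq2.1}. \qed

\section{A bound for Fourier--Jacobi coefficients}\label{sec6}

This section contains the main step. Its tools, comparison with $\cos lr$ and
Jensen's formula, are classical in Szeg\H o's theory of orthogonal polynomials
\cite[Chaps.~X--XII]{Sz}. Lower bounds for orthonormal polynomials on sets of
positive measure are also known for much more general weights; see \cite{MNT}.
No such result is assumed here.

\begin{lemma}\label{lem6.1}
Let $\eta\in W(d,d_0)$, $\eta\ne0$. There is a constant $c_0=c_0(Q,\eta)>0$
such that
\[
m_l\int_0^\pi c_l(\chi_r)^2\,\eta(r)\,dr\ge c_0\,l^{-2}\qquad\text{for all }l\ge1 .
\]
\end{lemma}

\begin{proof}
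Put $p=m_l^{1/2}\Phi_l$ and $f=p'/l$, so that $\int_0^\pi p^2w\,dr=1$.
Integrate the Jacobi equation over $[0,r]$; also multiply it by $\Phi_l$ and
integrate by parts over $[0,\pi]$. Since $\Phi_l'(0)=\Phi_l'(\pi)=0$, we get
\begin{equation}\label{eq6.1}
m_l\,c_l(\chi_r)^2=\Bigl(\frac{l\,w(r)f(r)}{\omega_l}\Bigr)^2
\ge\frac{w(r)^2f(r)^2}{d^2l^2},
\qquad
\int_0^\pi f^2w\,dr=\frac{\omega_l}{l^2}\le d .
\end{equation}
It remains to bound $\int_0^\pi\eta w^2f^2\,dr$ from below, uniformly in $l$.

Write $p(r)=A\cos lr+\sum_{j<l}a_j\cos jr$. By (a), $p$ is orthogonal to the
terms with $j<l$. Hence, by the Cauchy--Schwarz inequality,
\[
1=\int_0^\pi p^2w\,dr=A\int_0^\pi p(r)\cos lr\;w(r)\,dr\le|A| .
\]
Now $f(r)=-A\sin lr+\cdots$, so $e^{ilr}f(r)=P(e^{ir})$ for a polynomial $P$
with $|P(0)|=|A|/2\ge1/2$. Denote the geometric mean by
\[
G(h)=\exp\Bigl(\frac1\pi\int_0^\pi\log h(r)\,dr\Bigr).
\]
By Jensen's formula, the mean of $\log|P|$ over the unit circle is at least
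$\log|P(0)|$. As $f^2$ is even, this says that $G(f^2)\ge1/4$.

Let $T>0$. The logarithms of $w$, $f^2$ and $1+T\eta w$ are all integrable. By
\eqref{eq6.1} and the inequality between the arithmetic and geometric means,
\begin{equation}\label{eq6.2}
d+T\int_0^\pi\eta w^2f^2\,dr\ \ge\ \int_0^\pi(1+T\eta w)\,w\,f^2\,dr\ \ge\
\frac\pi4\,G(w)\,G(1+T\eta w).
\end{equation}
The right side does not involve $l$. It tends to infinity with $T$ by monotone
convergence, because $\eta w>0$ on a set of positive measure. Fix $T$ for which
it is at least $d+1$. Then $\int_0^\pi\eta w^2f^2\,dr\ge1/T$, and the lemma
holds with $c_0=1/(d^2T)$.
\end{proof}

\section{Proof of Theorem 2.2}\label{sec7}

We need an inequality of Cassels--Montgomery type; see \cite{Mo} for the
classical case and \cite{BDS,BGG} for spheres and manifolds. On $Q$ the usual
positivity argument is very short.

\begin{lemma}\label{lem7.1}
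If $M=m_0+\dots+m_L\ge2N$, then $\sum_{l=1}^{2L}m_l\varphi_l\ge N^2$ for every
$\D_N$.
\end{lemma}

\begin{proof}
Let $F=(\sum_{l=0}^Lm_l\Phi_l)^2$. Then $F\ge0$ and $F(0)=M^2$. By (a),
$F=\sum_{l=0}^{2L}m_lc_l(F)\Phi_l$, where $c_l(F)\le\int_0^\pi Fw\,dr=M$. Keep
only the diagonal terms in the first sum below, and use $\varphi_l\ge0$,
$\varphi_0=N^2$ in the second:
\[
NM^2\le\sum_{x_1,x_2\in\D_N}F(\theta(x_1,x_2))
=\sum_{l=0}^{2L}m_lc_l(F)\varphi_l
\le M\Bigl(N^2+\sum_{l=1}^{2L}m_l\varphi_l\Bigr).
\]
The last sum is therefore at least $N(M-N)\ge N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2.2}]
Since $m_l\simeq l^{d-1}$, Lemma~\ref{lem7.1} applies with some integer
$L\simeq N^{1/d}$, and $l^2m_l\lesssim L^{d+1}$ for $1\le l\le2L$. Integrate
\eqref{eq4.1} against $\eta$ and use Lemmas~\ref{lem6.1} and~\ref{lem7.1}. For
every $\D_N$ this gives
\[
\la[\eta,\D_N]\ \ge\ c_0\sum_{l=1}^{2L}\frac{\varphi_l}{l^2}
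\ \gtrsim\ \frac{c_0}{L^{d+1}}\sum_{l=1}^{2L}m_l\varphi_l
\ \ge\ \frac{c_0N^2}{L^{d+1}}\ \simeq\ c_0N^{1-\frac1d}.
\]
Together with \eqref{eq3.1}, and after an adjustment of the constants to make
the inequalities strict, this proves \eqref{eq2.2}. Then \eqref{eq2.3} follows
from \eqref{eq1.3}, and \eqref{eq2.4} follows from Corollary~\ref{cor2.1},
because $\eta^\natural\in W(d,d_0)$.
\end{proof}

\section{Additional remarks}\label{sec8}

(i) If $\log\eta$ is integrable, as it is for $\eta^\natural$, the parameter
$T$ can be dispensed with. Applying the inequality of the means directly to
$\eta w^2f^2$ proves Lemma~\ref{lem6.1} with the explicit constant
$c_0=\pi G(\eta)G(w)^2/(4d^2)$.

(ii) The step \eqref{eq6.2} shows where a set of radii of positive measure is
used: a single radius has no effect on a geometric mean. Some such hypothesis
is necessary, since $\la_{\pi/2}[\D_N]=0$ for every centrally symmetric
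$\D_N\subset S^d$; compare \cite[Sec.~11]{Sk} and \cite{BDM}.

(iii) The applications to $t$-designs in \cite[Sec.~3]{Sk} depend also on upper
bounds for the coefficients in Lemma~\ref{lem6.1}. We do not reprove them here.

\end{document}
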